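\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\ep}{\epsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Non-singular torsion-free string backgrounds\\[2mm] with any number of bubbles}

\vskip 1cm
{\bf Abstract}
\end{center}

The torsion-free background of Park and Kwon and its T-dual partner are both singular. We prove that this pair has resolutions of infinitely many topological types, in which both partners are smooth, geodesically complete and free of brane sources, and the NS-NS two-form still vanishes on both sides. The singularity is replaced by any number $N\geq 2$ of four-spheres, on which a world-volume circle closes off. Such solutions exist for every value of the D3-brane charge and every length of the circle, whereas the known solution with one bubble exists only up to a maximal charge. The construction rests on new complete Ricci-flat six-manifolds with holonomy $SO(6)$, which also describe $N$ static vacuum black holes in equilibrium.

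\section*{I. Introduction}

T-duality exchanges the off-diagonal components of the metric along a circle with components of the NS-NS two-form $B_{(2)}$ \cite{Bu,BHO}. For this reason the conifold, whose circle is non-trivially fibered, is dual to a configuration of NS5-branes \cite{DM}. A T-dual pair is called torsion-free if $B_{(2)}$ vanishes in both members.

Park and Kwon \cite{PK} found such a pair with a curved conical transverse space. Its type IIB member, eqs.~(5.38) and (5.57) of \cite{PK}, is
\[
ds_{10}^2=H^{-1/2}\big(-dt^2+dx_1^2+dx_2^2+dx_3^2\big)+H^{1/2}\big(dr^2+r^2d\Sigma^2+R_0^2d\psi^2\big), \tag{1.1}
\]
\[
H=1+\frac{Q}{r^3},\qquad d\Sigma^2=\frac13\sum_{i=1}^2\big(d\theta_i^2+\sin^2\theta_i\,d\phi_i^2\big). \tag{1.2}
\]
The duality is taken along $\psi$, and $Q$ measures the D3-brane charge. Both partners have a curvature singularity at $r=0$.

Two partial remedies are known. B\"ohm's Ricci-flat metric on $\mathbb R^3\times S^2$ \cite{Bo,GHP} smooths the cone $dr^2+r^2d\Sigma^2$, but a brane source is still needed when $Q\neq0$. Alternatively, one can give $x_3$ a period $L$ and let this circle close off on a bubble. The double analytic continuation of a black brane does this \cite{Wi,Ho}, and it works equally well when the round $S^4$ is replaced by $d\Sigma^2$. As observed by Horowitz \cite{Ho}, however, such a static bubble can carry only a bounded charge. In the present normalization the bound is
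\[
Q\leq\frac12\Big(\frac{3L}{4\pi}\Big)^3 . \tag{1.3}
\]
Solutions with many bubbles are known for other asymptotic geometries \cite{EHO,BH,KRWY}. They are obtained by Weyl's method, which requires more commuting Killing vectors than the cone over $S^2\times S^2$ has.

In this paper we prove the following.
\begin{itemize}
\item[(a)] For every $N\geq2$ there is a smooth complete Ricci-flat metric $g_6=g_5+u^2d\tau^2$, with holonomy $SO(6)$, on a simply connected spin six-manifold $M_N$ of Euler number $2N$. The $\tau$-circle closes off on $N$ disjoint four-spheres. At infinity $u\to1$ and $g_5$ approaches $dr^2+r^2d\Sigma^2$.
\item[(b)] Let $Q$, $L$ and $R_0$ be any positive numbers. For every $N\geq2$ with
\[
N>\frac43\Big(\frac{4\pi}{3L}\Big)^3Q \tag{1.4}
\]
there is a source-free solution of IIB supergravity on $\mathbb R^{1,2}\times M_N\times S^1_\psi$ which has charge $Q$ and is asymptotic to (1.1) with $x_3\sim x_3+L$. This solution and its T-dual along $\psi$ are both smooth and geodesically complete, have bounded curvature and dilaton, and have $B_{(2)}=0$.
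\item[(c)] For each fixed $N\geq2$ and $Q$, the background (1.1) is the limit of a family of these solutions with $L\to\infty$.
\end{itemize}

The passage from (a) to (b) uses the boost and U-duality map in the form given by Harmark and Obers \cite{HO}, which we verify directly in Sec.~II. To obtain (a) we insert small Euclidean Schwarzschild metrics into B\"ohm's space. The idea of inserting small static black holes into a background was used perturbatively on flat cylinders in \cite{Ha}, and rigorously in four dimensions with a positive cosmological constant by LeFloch and Rozoy \cite{LR} and by McCormick \cite{Mc}. The new difficulty here is that the Lichnerowicz operator of B\"ohm's metric has infinitely many negative eigenvalues accumulating at zero \cite{GHP,AK}, and the metric is not known in closed form. In Sec.~III we show that this operator nevertheless has a bounded right inverse on the tensors we need. Statement (a) is then proved in Sec.~IV, and (b) and (c) in Sec.~V.

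\section*{II. 10D field equations}

When the dilaton is constant, $e^\Phi=g_s$, and the five-form is the only flux, the IIB equations are
\[
\RR_{MN}=\frac{g_s^2}{96}F_{MPQRS}F_N{}^{PQRS},\qquad dF_{(5)}=0,\qquad F_{(5)}=*F_{(5)} . \tag{2.1}
\]
Suppose that $g_6=g_5+u^2d\tau^2$ is Ricci-flat, where $g_5$ and $u$ do not depend on $\tau$ and $0<u<1$. For a constant $\eta>0$ we set
\[
ds_{10}^2=H^{-1/2}\big(-dt^2+dx_1^2+dx_2^2+u^2dx_3^2\big)+H^{1/2}\big(g_5+R_0^2d\psi^2\big), \tag{2.2}
\]
\[
H=1+(1-u^2)\sinh^2\eta,\qquad g_sF_{(5)}=(1+*)\coth\eta\;dH^{-1}\wedge dt\wedge dx_1\wedge dx_2\wedge dx_3 . \tag{2.3}
\]

To check (2.1), consider any metric $e^{2A}\hat g_5+\sum_i\pm e^{2\sigma_i}dy_i^2$ whose functions live on the 5D base and obey $3A+\sum_i\sigma_i=0$. Its non-zero Ricci components are
\[
\RR^i{}_i=-e^{-2A}\hat\Delta\sigma_i\ \ \text{(no sum)},\qquad
\RR_{ab}=\hat\RR_{ab}-\sum_i\partial_a\sigma_i\partial_b\sigma_i-3\partial_aA\,\partial_bA-\hat g_{ab}\hat\Delta A . \tag{2.4}
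\]
With $\sigma=\ln u$ and $\hat g_5=u^{2/3}g_5$, the Ricci-flatness of $g_6$ therefore reads
\[
\hat\Delta\sigma=0,\qquad \hat\RR_{ab}=\tfrac43\,\partial_a\sigma\,\partial_b\sigma . \tag{2.5}
\]
The first equation says that $u$ is harmonic for $g_5$.

Put $\zeta=\frac14\ln H$ and $E=\sinh\eta\cosh\eta\,H^{-1}du$. If a dot denotes $d/d\sigma$, then (2.3) gives
\[
\ddot\zeta=2\dot\zeta-4\dot\zeta^2,\qquad E_aE_b=-\ddot\zeta\,\partial_a\sigma\,\partial_b\sigma . \tag{2.6}
\]
The metric $G_{MN}$ in (2.2) has $\sigma_i=(-\zeta,-\zeta,-\zeta,\sigma-\zeta,\zeta)$ and $A=\zeta-\sigma/3$. From (2.4) to (2.6) we get
\[
\RR_{\mu\nu}=-|E|^2G_{\mu\nu},\qquad \RR_{mn}=|E|^2G_{mn}-2E_mE_n , \tag{2.7}
\]
where $\mu,\nu$ label $t,x_1,x_2,x_3$ and $m,n$ the other six directions. These are the right-hand sides of (2.1), because $g_sF_{(5)}=2(1+*)E\wedge{\rm vol}_4$, with ${\rm vol}_4$ the volume form of $G_{\mu\nu}$. Finally, the magnetic part of $g_sF_{(5)}$ is
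\[
\pm2R_0\sinh\eta\cosh\eta\,(*_5du)\wedge d\psi , \tag{2.8}
\]
which is closed since $u$ is harmonic. So (2.2) and (2.3) solve (2.1), and it remains to find $g_6$.

\section*{III. Linearized field equations}

\subsection*{3.1 The two backgrounds}

Our building blocks are two smooth complete Ricci-flat metrics of the form
\[
g=dr^2+a^2(r)\,d\Omega_k^2+b^2(r)\,d\Omega_d^2,\qquad a(0)=b'(0)=0,\quad a'(0)=b(0)=1 . \tag{3.1}
\]
Case I is B\"ohm's metric $g_X$ on $X=\mathbb R^3\times S^2$, with $(k,d)=(2,2)$. We take from \cite{Bo} (see also \cite{AK}) only that it exists and that $a/r$ and $b/r$ tend to $1/\sqrt3$ as $r\to\infty$. Its field equations are
\[
(b^2aa')'=b^2,\qquad (a^2bb')'=a^2,\qquad \frac{a''}{a}+\frac{b''}{b}=0 . \tag{3.2}
\]
They show that $a',b'\to1/\sqrt3$, and that the convergence to the cone holds with any number of derivatives $r\,d/dr$. Case II is the 6D Euclidean Schwarzschild metric, with $(k,d)=(1,4)$ and
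\[
b'^2=1-b^{-3},\qquad a=\tfrac23\,b' . \tag{3.3}
\]

On both backgrounds we want to solve
\[
(\LL h)_{ij}\equiv-\nabla^2h_{ij}-2\RR_{ipjq}h^{pq}=f_{ij} . \tag{3.4}
\]
Fix a subgroup $\Lambda\subset O(d+1)$ which leaves no non-zero vector invariant. All tensors in this section are invariant under $O(k+1)\times\Lambda$. For a weight function $w$, equal to $b$ in this section, we use the norms
\[
\|h\|_2=\sup_x\,w(x)\,|h|_{C^{2,1/2}(B_x)},\qquad \|f\|_0=\sup_x\,w^3(x)\,|f|_{C^{0,1/2}(B_x)} . \tag{3.5}
\]
Here $B_x$ is a ball about $x$ whose radius is a small fixed multiple of $w(x)$, and derivatives and H\"older quotients are made dimensionless by powers of $w(x)$. When there is a circle factor, balls away from its fixed points are taken in the cover on which the circle is unwound. In units of $w(x)$ these balls have uniformly bounded geometry, so the interior Schauder estimates hold on them with uniform constants.

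In an orthonormal frame $e_0=\partial_r$, $e_\alpha$ (along $S^k$), $e_i$ (along $S^d$), invariance under $O(k+1)$ leaves only the components
\[
h_{00}=h_0,\qquad h_{\alpha\beta}=h_a\delta_{\alpha\beta},\qquad h_{0i}=\omega_i,\qquad h_{ij}=h_b\delta_{ij}+T_{ij}, \tag{3.6}
\]
where $T$ is traceless. Let $D$ be the covariant derivative of the unit $S^d$. Among the angular derivatives of $h$ are
\begin{gather*}
(\nabla_\alpha h)_{0\beta}=\frac{a'}{a}(h_0-h_a)\delta_{\alpha\beta},\qquad (\nabla_\alpha h)_{\beta i}=\frac{a'}{a}\,\omega_i\,\delta_{\alpha\beta},\\
b(\nabla_ih)_{00}=D_ih_0-2b'\omega_i,\quad b(\nabla_ih)_{\alpha\beta}=D_ih_a\,\delta_{\alpha\beta},\quad b\sum_j(\nabla_ih)_{jj}=d\,D_ih_b+2b'\omega_i .
\end{gather*}
Dropping all other components gives
\[
|\nabla^{\rm ang}h|^2\geq\frac{2ka'^2}{a^2}\big[(h_0-h_a)^2+|\omega|^2\big]
+\frac1{b^2}\Big[|Dh_0-2b'\omega|^2+k|Dh_a|^2+\frac1d|d\,Dh_b+2b'\omega|^2\Big]. \tag{3.7}
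\]
The curvature operator is diagonal in this frame. In terms of the sectional curvatures $K_{IJ}$ we define
\[
W(h)=|\nabla^{\rm ang}h|^2-2\RR(h,h),\qquad \RR(h,h)=\sum_{I\neq J}K_{IJ}\big(h_{II}h_{JJ}-h_{IJ}^2\big). \tag{3.8}
\]

We call $h$ radial if it is $SO(d+1)$-invariant, and non-radial if its average over $SO(d+1)$ vanishes. The operator $\LL$ preserves this splitting. For non-radial $h$ the functions $h_0,h_a,h_b$ contain no spherical harmonic of degree zero, and by the assumption on $\Lambda$ none of degree one. So any linear combination $y$ of them satisfies
\[
\langle|Dy|^2\rangle\geq2(d+1)\langle y^2\rangle , \tag{3.9}
\]
where $\langle\cdot\rangle$ is the average at fixed $r$. We now use this to bound $\langle W\rangle$ from below.

\subsection*{3.2 Case I: B\"ohm's metric}

By (3.2) we have $b'>0$ for $r>0$. Define
\[
v=b'^2,\qquad m=\frac{a'bb'}{a},\qquad p=bb''=1-v-2m . \tag{3.10}
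\]
Then (3.2) gives the planar system
\[
bb'\,\frac{dm}{dr}=(m-v)(1-v-3m),\qquad bb'\,\frac{dv}{dr}=2v(1-v-2m), \tag{3.11}
\]
with $(m,v)\to(\frac13,0)$ as $r\to0$. The first right-hand side equals $(v-\frac14)^2$ at $m=\frac14$ and $v^2-\frac14$ at $m=\frac12$. The second vanishes at $v=0$ and equals $\frac12-2m$ at $v=\frac12$. The vector field thus never points out of the rectangle
\[
\tfrac14\leq m\leq\tfrac12,\qquad 0\leq v\leq\tfrac12 , \tag{3.12}
\]
so the solution stays in it. On this rectangle $-2v\leq p/m\leq2-4v$, and we obtain
\[
m^2-pv=(m+v)^2-v\geq\big(v-\tfrac14\big)^2,\qquad
\frac{4vp^2}{m^2}\leq\max\big\{16v^3,\,16v(1-2v)^2\big\}\leq2 . \tag{3.13}
\]

Label the directions along the two spheres by $a$ and $b$. The sectional curvatures are
\[
b^2(K_{0a},K_{0b},K_{ab},K_{aa},K_{bb})=(p,\,-p,\,-m,\,2m-p,\,2m+p).
\]
With $y=h_a-h_b$ and $z=h_0-h_a$ this gives
\[
b^2\,\RR(h,h)=2(1-v)y^2+4pyz+2p|\omega|^2-(1-v)|T|^2 . \tag{3.14}
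\]
In (3.7) we use $2|Dh_a|^2+2|Dh_b+b'\omega|^2\geq|Dy-b'\omega|^2$ and $b^2a'^2/a^2=m^2/v$. Then
\begin{align*}
b^2W&\geq|Dy-b'\omega|^2+\frac{4(m^2-pv)}{v}|\omega|^2+\frac{4m^2}{v}z^2-8pyz-4(1-v)y^2\\
&\geq|Dy-b'\omega|^2-(6-4v)y^2 , \tag{3.15}
\end{align*}
where in the second line we minimized over $z$ and used (3.13).

Now add $\kappa|h|^2\geq\kappa(y^2+2|\omega|^2)$, with $\kappa>0$, and minimize over $\omega$. For non-radial $h$, (3.9) yields
\[
\langle b^2W+\kappa|h|^2\rangle\geq\Big(\frac{12\kappa}{2\kappa+v}+4v+\kappa-6\Big)\langle y^2\rangle
\geq\big(8\sqrt{3\kappa}-7\kappa-6\big)\langle y^2\rangle .
\]
The last step is the inequality of arithmetic and geometric means. At $\kappa=12/25$ the coefficient is $6/25>0$. Hence
\[
\langle W\rangle\geq-V\langle|h|^2\rangle,\qquad V=\frac{12}{25\,b^2} . \tag{3.16}
\]
Since $\Delta\ln b=b^{-2}$ by (3.2), the function $\varphi_\delta=b^{-\delta}$ satisfies $-\Delta\varphi_\delta=\delta(1-\delta v)b^{-\delta-2}$. Using $v\leq\frac12$ we find a constant $c_\delta>0$ such that
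\[
(-\Delta-V)\varphi_\delta\geq c_\delta\,b^{-\delta-2},\qquad \tfrac45<\delta\leq1 . \tag{3.17}
\]

\subsection*{3.3 Case II: the Schwarzschild metric}

The estimate in this case is a quantitative form of the known absence of static multipole hair \cite{IK}. We have $b^5(K_{0a},K_{0b},K_{ab},K_{bb})=(6,-\frac32,-\frac32,1)$. With $Z=h_0+h_a-2h_b$,
\[
b^5\,\RR(h,h)=3Z^2-3(h_0-h_a)^2+3|\omega|^2-|T|^2 . \tag{3.18}
\]
Let $\mathcal E=|Dh_0-2b'\omega|^2+|Dh_a|^2+|2Dh_b+b'\omega|^2$. From (3.7) and $|h|^2\geq\frac13Z^2+2|\omega|^2$ we get
\[
b^5W+8|h|^2\geq b^3\mathcal E+10|\omega|^2-\tfrac{10}{3}Z^2 . \tag{3.19}
\]
On the other hand $DZ=(Dh_0-2b'\omega)+Dh_a-(2Dh_b+b'\omega)+3b'\omega$. The Cauchy-Schwarz inequality and (3.3) give
\[
|DZ|^2\leq\big(3b^{-3}+\tfrac9{10}b'^2\big)\big(b^3\mathcal E+10|\omega|^2\big)\leq3\big(b^3\mathcal E+10|\omega|^2\big).
\]
For non-radial $h$, (3.9) reads $\langle|DZ|^2\rangle\geq10\langle Z^2\rangle$, so the average of (3.19) is non-negative. Thus the inequality in (3.16) holds with $V=8b^{-5}$.

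In this background $-\Delta b^{-\delta}=\delta(3-\delta)b^{-\delta-2}+\delta^2b^{-\delta-5}$. In particular
\[
(-\Delta-V)b^{-2\sqrt2}=(6\sqrt2-8)\,b^{-2\sqrt2-2}.
\]
Since $17(6\sqrt2-8)>8$ and $b\geq1$, (3.17) also holds, now with
\[
\varphi_\delta=b^{-\delta}+17\,b^{-2\sqrt2} . \tag{3.20}
\]

\subsection*{3.4 Non-radial modes}

We can now treat the two cases together. Let $h$ be a non-radial solution of (3.4), and put $n=\langle|h|^2\rangle^{1/2}$. Then
\[
\tfrac12\Delta n^2=\langle|\nabla_rh|^2\rangle+\langle W\rangle-\langle h\cdot f\rangle,\qquad n'^2\leq\langle|\nabla_rh|^2\rangle .
\]
Wherever $n>0$, including $r=0$ by continuity, it follows that
\[
(-\Delta-V)\,n\leq\|f\|_0\,b^{-3} . \tag{3.21}
\]
Suppose that $h=0$ at $r=r_*$, and let $\lambda$ be the maximum of $n/\varphi_1$ on $r\leq r_*$. If $\lambda>0$, then $n-\lambda\varphi_1$ has an interior maximum equal to zero. At that point (3.17) and (3.21) give $\lambda\leq\|f\|_0/c_1$.

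In particular the self-adjoint Dirichlet problem for $\LL$ on $r\leq r_*$ has no non-radial kernel. It is therefore solvable for every non-radial $f$, and $n\leq C\|f\|_0/b$ with $C$ independent of $r_*$. The mean of $|h|^2$ over a ball $B_x$ is at most a constant times the supremum of $n^2$ there, because the spheres have radii $O(b)$. So the Schauder estimates let us pass to a limit $r_*\to\infty$, which solves (3.4) with $\|h\|_2\leq C\|f\|_0$.

This solution is unique, and hence linear in $f$. Indeed, for the difference of two solutions $n/\varphi_{9/10}$ tends to zero at infinity, and by (3.17) and (3.21) it has no positive maximum.

Since $V\geq0$, the same barriers invert the scalar Laplacian in the norms (3.5), with no condition on the spherical harmonics. This also solves (3.4) when $f$ is a function times the metric.

\subsection*{3.5 Radial modes}

It remains to consider radial traceless tensors, for which $\omega=T=0$ and $h_0+kh_a+dh_b=0$. Now (3.4) is a system of two ordinary differential equations,
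\[
-h''-\Big(k\frac{a'}{a}+d\frac{b'}{b}\Big)h'+\mathbf Wh=f . \tag{3.22}
\]
Here $\mathbf W$ is the matrix, relative to $|h|^2$, of the quadratic form
\[
W=2k\frac{a'^2}{a^2}(h_0-h_a)^2+2d\frac{b'^2}{b^2}(h_0-h_b)^2-2\RR(h,h).
\]
As $r\to\infty$, the coefficient of $-h'$ behaves as $4/r$ and $r^2\mathbf W$ has a limit. Each eigenvalue of the limit gives two exponents $h\sim r^\gamma$, by equating it to $\gamma(\gamma+3)$:
\[
\begin{array}{c|c|c|c}
 &(h_0,h_a,h_b)&\text{eigenvalue}&\gamma\\ \hline
\text{Case I}&(0,1,-1)&-6&(-3\pm i\sqrt{15})/2\\
 &(4,-1,-1)&10&2,\ -5\\ \hline
\text{Case II}&(1,-5,1)&0&0,\ -3\\
 &(4,0,-1)&10&2,\ -5
\end{array} \tag{3.23}
\]

We use the following standard fact \cite{Co}. Suppose that the matrix of a linear first-order system on a half-line converges to a matrix with no eigenvalue on the imaginary axis. Then a bounded linear operator assigns a bounded solution to each bounded source. Moreover, the number of independent bounded homogeneous solutions is the number of eigenvalues with negative real part.

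This applies to $(rh,r^2h')$ as a function of $\ln r$, since no $\gamma$ has real part $-1$. So (3.22) has a solution $h_{\rm out}=O(\|f\|_0/r)$ at large $r$. The homogeneous solutions which are $O(1/r)$ form a space $S_\infty$, of dimension three in Case I and two in Case II.

On a sufficiently thin tube around $r=0$ the operator $\LL$ with Dirichlet conditions is positive. Solving there and continuing by (3.22), we get a solution $h_{\rm in}$ which is regular at $r=0$. Prescribing boundary values on the tube likewise gives a two-dimensional space $S_0$ of regular homogeneous solutions. We claim that
\[
\dim(S_0+S_\infty)=4 . \tag{3.24}
\]

On a Ricci-flat manifold the Lichnerowicz operator commutes with the divergence and with the Hessian \cite{Be}. If $h\in S_0\cap S_\infty$, its divergence is thus a decaying one-form annihilated by $\nabla^2$, and it vanishes by the maximum principle. For any divergence-free $h\in S_0$ we have
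\[
h_0'+k\Big(\frac{a'}{a}-\frac{b'}{b}\Big)(h_0-h_a)+(1+k+d)\frac{b'}{b}\,h_0=0 . \tag{3.25}
\]
Near $r=0$ this determines $h$ from $h_0$, and the $00$-component of (3.22) becomes
\[
h_0''+\Big(\frac{k+2}{r}+O(r)\Big)h_0'+O(1)\,h_0=0 .
\]
A non-zero Wronskian of this equation diverges as $r^{-k-2}$. So the divergence-free elements of $S_0$ span at most one dimension, which proves (3.24) in Case I.

In Case II such an element is explicit:
\[
h=g-\nabla\nabla U,\qquad \frac{dU}{db}=\frac{6(b^5-1)}{5b(b^3-1)},\qquad \Delta U=6 .
\]
It has $h_a=1-\frac32b^{-4}\,dU/db\to1$, so it is not in $S_\infty$. Hence $S_0\cap S_\infty=0$, and (3.24) holds again.

By (3.24), a fixed linear choice writes $h_{\rm in}-h_{\rm out}=s_0+s_\infty$ with $s_0\in S_0$ and $s_\infty\in S_\infty$. Then $h_{\rm in}-s_0$ is regular and $O(\|f\|_0/b)$. Together with Sec.~3.4, this shows that on both backgrounds there is a linear map $\mathcal G$ on $O(k+1)\times\Lambda$-invariant tensors with
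\[
\LL\,\mathcal Gf=f,\qquad \|\mathcal Gf\|_2\leq C\|f\|_0 . \tag{3.26}
\]

\section*{IV. Solutions in the absence of D3-brane charge}

\subsection*{4.1 The approximate metric}

Let $\Gamma\subset SO(3)$ be a finite non-cyclic group, acting on the $S^2$ factor of $X$. Let $\mathcal P$ be a non-empty $\Gamma$-invariant set of $N$ points on the sphere $r=0$, each of which has a non-trivial stabilizer in $\Gamma$. For any $N\geq2$ we may take the vertices of a regular $N$-gon on the equator, with $\Gamma$ the dihedral group of order $2N$. The vertices of a Platonic solid are also allowed.

The group $\Gamma$ fixes no non-zero vector of $\mathbb R^3$. The stabilizer in $O(3)\times\Gamma$ of a point of $\mathcal P$ fixes no non-zero vector of the tangent space $\mathbb R^3\oplus\mathbb R^2$. These two groups play the role of $\Lambda$ in Cases I and II, respectively.

Take normal coordinates about each point of $\mathcal P$, with radius $\rho$. For small $\ep>0$ give $\tau$ the period $4\pi\ep/3$, and consider
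\[
g_{\rm I}=g_X+d\tau^2,\qquad
g_{\rm II}=\Big(1-\frac{\ep^3}{\rho^3}\Big)d\tau^2+\Big(1-\frac{\ep^3}{\rho^3}\Big)^{-1}d\rho^2+\rho^2d\Omega_4^2 . \tag{4.1}
\]
The second metric is that of Case II multiplied by $\ep^2$. We define $M_N$ by removing the regions $\rho<\ep$ from $X\times S^1$ and closing off the circle at $\rho=\ep$, as in $g_{\rm II}$. The $N$ spheres $\rho=\ep$ are the bubbles.

Let $\chi_s=\chi(\rho/s)$ be a smooth cutoff, equal to $1$ for $\rho\leq s$ and to $0$ for $\rho\geq2s$. We set
\[
\bar g=\chi_{\rho_\ep}\,g_{\rm II}+(1-\chi_{\rho_\ep})\,g_{\rm I},\qquad \rho_\ep=\ep^{3/5} . \tag{4.2}
\]
This metric is invariant under $O(3)\times\Gamma\times O(2)$, where $O(2)$ acts on $\tau$, and so are all tensors on $M_N$ below. We use the norms (3.5) with a fixed invariant weight $w$, equal to $\rho$ near $\mathcal P$ and to $b$ at large $r$. Constants may depend on $\mathcal P$ but not on $\ep$.

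The metrics $g_{\rm I}$ and $g_{\rm II}$ differ from the flat metric by $O(\rho^2)$ and $O(\ep^3/\rho^3)$, and these are comparable at $\rho=\rho_\ep$. So near $\mathcal P$, with all dimensionless derivatives,
\[
\bar g-g_{\rm II}=O(\rho^2). \tag{4.3}
\]
The Ricci tensor of $\bar g$ is $O(1)$ and is supported in $\rho_\ep\leq\rho\leq2\rho_\ep$. Therefore
\[
\|{\rm Ric}(\bar g)\|_0\leq C\ep^{9/5} . \tag{4.4}
\]

\subsection*{4.2 The linear equation}

Let $\bar\LL$, $\LL_{\rm I}$ and $\LL_{\rm II}$ be the Lichnerowicz operators of $\bar g$, $g_{\rm I}$ and $g_{\rm II}$. By (3.26) and scale invariance, $\LL_{\rm II}$ has a right inverse $\mathcal G_{\rm II}$ whose norm, for $w=\rho$, does not depend on $\ep$. On $O(2)$-invariant tensors $\LL_{\rm I}$ splits into the operator of Case I and the scalar operator $-\Delta$ on $h_{\tau\tau}$. So it has a right inverse $\mathcal G_{\rm I}$ which is bounded for $w=b$.

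Fix a small radius $s$, and let $4\rho_\ep<s$. Given $f$, we define
\begin{gather*}
h_1=\mathcal G_{\rm II}(\chi_sf),\qquad f_2=(1-\chi_s)f-[\LL_{\rm II},\chi_{2s}]h_1,\qquad h_2=\mathcal G_{\rm I}f_2,\\
\mathcal Sf=\chi_{2s}h_1+(1-\chi_{2\rho_\ep})h_2 . \tag{4.5}
\end{gather*}
Here $h_1$ is constructed at one point of each $\Gamma$-orbit and carried to the others by $\Gamma$. The source $f_2$ is supported in $\rho\geq s$. So $h_2$ is bounded near $\mathcal P$ by $C_s\|f\|_0$ in the unweighted $C^{2,1/2}$ norm, and $\|\mathcal Sf\|_2\leq C_s\|f\|_0$.

Since $\LL_{\rm II}(\chi_{2s}h_1)=f-f_2$, and $\bar g=g_{\rm I}$ for $\rho\geq2\rho_\ep$, we have
\[
\bar\LL\mathcal Sf-f=(\bar\LL-\LL_{\rm II})(\chi_{2s}h_1)-[\LL_{\rm I},\chi_{2\rho_\ep}]h_2 . \tag{4.6}
\]
By (4.3) the first term has norm at most $Cs^2\|f\|_0$, with $C$ independent of $s$. The second has size $C_s\rho_\ep^{-2}\|f\|_0$ and is supported where $w\sim\rho_\ep$, so its norm is at most $C_s\rho_\ep\|f\|_0$. Choosing first $s$ and then $\ep$ small, we get $\|\bar\LL\mathcal S-1\|\leq\frac12$. Hence $\bar{\mathcal G}=\mathcal S(\bar\LL\mathcal S)^{-1}$ is a right inverse of $\bar\LL$, bounded uniformly in $\ep$.

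\subsection*{4.3 The exact solution}

As in \cite{HKW} we solve the Einstein-DeTurck equation for $g_6=\bar g+h$,
\[
\RR_{ij}-\nabla_{(i}\xi_{j)}=0,\qquad \xi^i=g_6^{jl}\,C^i_{jl}, \tag{4.7}
\]
where $C^i_{jl}$ is the difference between the Christoffel symbols of $g_6$ and $\bar g$. The left-hand side equals ${\rm Ric}(\bar g)+\frac12\bar\LL h+\mathcal N(h)$. The remainder $\mathcal N$ consists of terms $h\bar\nabla^2h$, $\bar\nabla h\bar\nabla h$ and $\overline{\rm Riem}\,hh$, with coefficients smooth in $h$. Since $w\geq\ep$, it obeys
\[
\|\mathcal N(h)-\mathcal N(\tilde h)\|_0\leq\frac C\ep\big(\|h\|_2+\|\tilde h\|_2\big)\|h-\tilde h\|_2 \tag{4.8}
\]
whenever $\|h\|_2/\ep$ and $\|\tilde h\|_2/\ep$ are small.

By (4.4) and (4.8), the map $h\mapsto-2\bar{\mathcal G}\big({\rm Ric}(\bar g)+\mathcal N(h)\big)$ preserves a ball of radius $C\ep^{9/5}$ for small $\ep$, and its Lipschitz constant there is $O(\ep^{4/5})$. Its fixed point solves (4.7). As (4.7) is elliptic, the solution is smooth, and
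\[
|\bar\nabla^jh|\leq C_j\,\ep^{9/5}w^{-1-j}\qquad(j\geq0). \tag{4.9}
\]
In particular $|h|\leq C\ep^{4/5}$, so $g_6$ is a complete Riemannian metric.

To remove $\xi$ we use the argument of Figueras, Lucietti and Wiseman \cite{FLW}. The Bianchi identity applied to (4.7) gives $\nabla^2\xi_i+\RR_{ij}\xi^j=0$, and hence
\[
\Delta|\xi|^2+\xi^i\partial_i|\xi|^2=2|\nabla\xi|^2\geq0 . \tag{4.10}
\]
By (4.9), $\xi$ tends to zero at infinity. The maximum principle gives $\xi=0$, so $g_6$ is Ricci-flat. Invariance under shifts and the reflection of $\tau$ puts it in the form
\[
g_6=g_5+u^2d\tau^2 . \tag{4.11}
\]
The harmonic function $u$ vanishes on the bubbles and tends to $1$ at infinity, so $0<u<1$ elsewhere.

\subsection*{4.4 Asymptotic form and topology}

By (4.9) we have $g_5=g_X+O(1/r)$, so $g_5$ approaches the cone with all dimensionless derivatives. The function $\int_r^\infty(ab)^{-2}dr\sim3r^{-3}$ is harmonic for $g_X$. Therefore
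\[
-\Delta_5\Big(\int_r^\infty\frac{dr}{a^2b^2}-r^{-7/2}\Big)=\big(\tfrac74+o(1)\big)r^{-11/2}>0
\]
at large $r$, and the maximum principle gives $0<1-u\leq Cr^{-3}$ for fixed $\ep$.

As $\lambda\to0$, the functions $\lambda^{-3}(1-u)$ evaluated at $r/\lambda$ thus converge smoothly, along subsequences, to harmonic functions on the cone which are bounded by $Cr^{-3}$ for all $r>0$. A non-constant harmonic of $d\Sigma^2$ comes with powers $r^\gamma$ having $\gamma>0$ or $\gamma<-3$. So every limit is a multiple of $r^{-3}$, and the multiple is fixed by the conserved flux of $du$. Hence, with all dimensionless derivatives,
\[
1-u^2=\frac{\nu\ep^3}{r^3}\big(1+o(1)\big) \tag{4.12}
\]
for a constant $\nu$.

The volume of $d\Sigma^2$ is $16\pi^2/9$, so the flux of $du$ at infinity is $8\pi^2\nu\ep^3/3$. On each bubble the smoothness of $g_6$ gives $|du|=3/(2\ep)$, and the volume of the bubble is $\frac83\pi^2\ep^4(1+O(\ep^{4/5}))$. Equating the fluxes, we obtain
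\[
\nu=\frac{3N}{2}\big(1+O(\ep^{4/5})\big). \tag{4.13}
\]

The manifold $M_N$ is simply connected, since $X$ minus $N$ balls is simply connected and the $\tau$-circle is contractible. It is diffeomorphic to a hypersurface $|z|^2=J(x)$ in $X\times\mathbb C$, where $J$ is negative inside the balls, positive outside, and has simple zeros on their boundaries. So it is stably parallelizable, and in particular spin. Its Euler number equals that of the fixed set of the circle action, which is $2N$.

Finally, at a bubble the curvature operator has eigenvalues $\ep^{-2}\{6,-\frac32,1\}$, up to relative errors $O(\ep^{4/5})$. It is thus invertible on two-forms. Its image lies in the holonomy algebra, so the holonomy group is $SO(6)$. This proves (a).

\section*{V. In the presence of D3-brane charge}

Rescale all lengths in (4.11), including $r$ and $\tau$, by an arbitrary factor $\ell/\ep$. Then $\tau$ has period $4\pi\ell/3$, and (4.12) holds with $\ell^3$ in place of $\ep^3$ and the same $\nu$. We insert this metric into (2.2) and (2.3), and give $\psi$ the period $2\pi$.

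\subsection*{5.1 Regularity of the two T-dual partners}

Set $x_3=\tau\cosh\eta$, and let $\Theta=u^2d\tau$. This one-form is dual to the Killing vector $\partial_\tau$, so it is smooth on all of $M_N$. The same is true of $u^2=|\Theta|^2$ and of $H$, and $1\leq H\leq\cosh^2\eta$. Using $\cosh^2\eta-H=u^2\sinh^2\eta$, we can rewrite the IIB solution as
\[
ds_{10}^2=H^{-1/2}\big(-dt^2+dx_1^2+dx_2^2\big)+H^{1/2}\Big(g_6+\frac{\sinh^2\eta}{H}\,\Theta^2+R_0^2d\psi^2\Big), \tag{5.1}
\]
\[
g_sF_{(5)}=-(1+*)\,\frac{\sinh\eta\cosh^2\eta}{H^2}\;d\Theta\wedge dt\wedge dx_1\wedge dx_2 . \tag{5.2}
\]
Both fields are smooth on $\mathbb R^{1,2}\times M_N\times S^1_\psi$. By continuity (2.1) holds on the bubbles too, so there are no sources.

The metric (5.1) has no mixed components along $\psi$, and the length of the $\psi$-circle is bounded above and below. In units $\alpha'=1$, the T-duality rules \cite{Bu,BHO} give the IIA solution
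\[
d\tilde s_{10}^2=H^{-1/2}\Big(-dt^2+dx_1^2+dx_2^2+\frac{d\psi^2}{R_0^2}\Big)+H^{1/2}\Big(g_6+\frac{\sinh^2\eta}{H}\,\Theta^2\Big), \tag{5.3}
\]
\[
e^{2\tilde\Phi}=\frac{g_s^2}{R_0^2H^{1/2}},\qquad \tilde B_{(2)}=0,\qquad \tilde F_{(4)}={\rm const}\times{*_6}\,d\Theta . \tag{5.4}
\]
This solution is also smooth, and its dilaton is bounded.

Both metrics have bounded curvature by (4.9). Each is static, with a complete spatial metric and a lapse bounded above and below. Along a geodesic, conservation of the energy and of the norm of the tangent vector then bounds both the rate of change of $t$ and the spatial speed. So both are geodesically complete. Their universal cover is $\mathbb R^4\times M_N$, so different values of $N$ give different topologies.

\subsection*{5.2 The charge and the period}

From (2.8) and (4.12), the flux through $S^2\times S^2\times S^1_\psi$ at infinity is
\[
g_s\Big|\oint F_{(5)}\Big|=\frac{32\pi^3}{3}R_0\,Q,\qquad Q=\nu\ell^3\sinh\eta\cosh\eta . \tag{5.5}
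\]
The flux of (1.1) is given by the same first formula with the $Q$ of (1.2). The period of $x_3$ is $L=\frac{4\pi}{3}\ell\cosh\eta$. Eliminating $\ell$, we find
\[
Q=\nu\Big(\frac{3L}{4\pi}\Big)^3\frac{\sinh\eta}{\cosh^2\eta} . \tag{5.6}
\]

The last factor takes every value in $(0,\frac12]$. The known solution with one $S^2\times S^2$ bubble comes from $g_{\rm II}$ with $d\Omega_4^2$ replaced by $d\Sigma^2$. It has $\nu=1$, which gives the bound (1.3). For our solutions, (4.13) shows that $\nu\to3N/2$ as $\ep\to0$. So if $N$ satisfies (1.4), then for all sufficiently small $\ep$ we can solve (5.6) for $\eta$, and $L$ then fixes $\ell$. This proves (b).

\subsection*{5.3 The singular limit}

Fix $N$, $\ep$ and $Q$, and let $\eta\to\infty$. By (5.5),
\[
\ell=\Big(\frac{Q}{\nu\sinh\eta\cosh\eta}\Big)^{1/3}\to0,\qquad L=\frac{4\pi}{3}\,\ell\cosh\eta\to\infty . \tag{5.7}
\]
The bubbles shrink to $r=0$, and $x_3$ becomes non-compact. By Sec.~4.4 we have, smoothly on compact subsets of $r>0$,
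\[
g_5\to dr^2+r^2d\Sigma^2,\qquad u\to1,\qquad H=1+\frac{Q\tanh\eta}{r^3}\big(1+o(1)\big)\to1+\frac{Q}{r^3} . \tag{5.8}
\]
So (2.2) tends to (1.1), and (5.3) tends to its T-dual. This proves (c).

\section*{VI. Summary and discussions}

We have resolved the torsion-free pair of \cite{PK} on both sides of the duality. For any given $Q$, $L$ and $R_0$ there are smooth source-free solutions of infinitely many topological types. The bound (1.3) thus belongs to the one-bubble solution and is not imposed by the boundary conditions.

The solutions have three-dimensional Poincar\'e invariance, and the four-dimensional invariance of (1.1) returns in the limit (5.7). This loss cannot be avoided. For a warped product of $\mathbb R^{1,3}$ with a smooth six-manifold having one end, with $B_{(2)}=0$ and no sources, $dF_{(5)}=0$ and Stokes' theorem force $Q=0$.

The metrics of Sec.~IV also have a meaning in pure gravity. The spacetime $-u^2dt^2+g_5$ contains $N$ static vacuum black holes, with spherical horizons of equal non-zero surface gravity and no struts between them. With an asymptotically flat end this is forbidden by the uniqueness theorems \cite{BM,GIS}. With the cone over $S^2\times S^2$ as the end, it occurs for every $N\geq2$.

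Our results are existence statements in classical supergravity, and the metrics are not given in closed form. For the polygonal configurations each bubble carries $1/N$ of the flux. This can be made an integer in D3-brane units by the choice of $g_s$, but for a fixed total number of D3-branes $N$ must divide that number. We have not studied $\alpha'$-corrections, and we make no claim of stability, since the cone in (1.1) already has negative Lichnerowicz modes \cite{GHP}.

\end{document}
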